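\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\em #1:}}
\newcommand{\stmt}[1]{\smallskip\noindent{\bf #1.}}
\def\rf#1{(\ref{#1})}

\begin{document}
\title{Proof of reentrant supersolidity in a lattice mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ``reentrant supersolid'' is a crystal that is insulating in its
ground state but supports a superflow when warmed. It was proposed on
the basis of estimates that left open whether any Hamiltonian behaves
this way. I prove that one does. It is a translation-invariant mixture
of hard-core bosons and immobile three-flavor atoms on the cubic
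lattice, with repulsive on-site and nearest-neighbor pair
interactions. On heating at fixed mean density it is in turn a Mott
solid, a supersolid with nonzero condensate and superfluid stiffness,
a normal solid, and a liquid. The three transition scales can be tuned
independently. I also show that thermal activation across a fixed gap,
however small, is not sufficient for reentrance.
\end{abstract}

\maketitle

\noindent{\em Introduction and background:}
A ``supersolid'' has two spontaneous orders, the periodic density of a
crystal and the off-diagonal long-range order (ODLRO) of a Bose
condensate \cite{AL}. Radzihovsky \cite{Radz} suggested that a crystal
with no ODLRO at $T=0$ could gain it on heating. He compared the
activated density $n_0e^{-E_c/T}$ of vacancies and interstitials with
the density $n_c\propto T^{3/2}$ needed for condensation, and obtained
the sequence solid, supersolid, solid, liquid. He singled out
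two-component crystals as candidates, and stressed that the outcome
depends on constants that such estimates cannot fix.

The closest microscopic work is by Zhuang, Ma, Dai and Zhang
\cite{ZMDZ}. In a modified mean-field theory of two-band bosons on an
imposed lattice, they found a reentrant first-order transition from a
defect-poor insulator to a defect-rich superfluid. Dipolar gases can
be heated into a supersolid \cite{dipolar}, but starting from a state
that is already superfluid. Recent lattice models and field theories
of ``entropic order'' use unbounded degrees of freedom to obtain
superfluids at arbitrarily high temperature \cite{Han,entropic}. On
the rigorous side, Aizenman, Lieb, Seiringer, Solovej and Yngvason
\cite{ALSSY} proved that hard-core bosons condense in a weak imposed
staggered potential and are insulating in a strong one.

To my knowledge the sequence proposed in Ref.~\cite{Radz} has not been
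established for any Hamiltonian. In this note I prove it for a
short-range lattice model with sixteen states per site, in which the
staggered potential of Ref.~\cite{ALSSY} forms spontaneously. Beyond
standard reflection-positivity methods \cite{DLS,FILS,KS}, the proof
needs a sharper condensation bound, a decay estimate that tolerates
rare superfluid regions, and an argument for a nonzero stiffness.

\head{Entropy of vacancies/interstitials - a reentrant supersolid}
Take a periodic cubic lattice of $N=L^3$ sites, with $L$ a multiple of
$4$, and set $\beta=1/T$. Light hard-core bosons $b_x$, with
$n_x=b_x^\dagger b_x$, hop between neighboring sites. A site also
holds at most one heavy atom of each of three flavors. Its heavy
occupation is $m_x+3/2$, so $m_x=\pm3/2$ is nondegenerate and
$m_x=\pm1/2$ is threefold degenerate. As in the Falicov-Kimball model
\cite{KL}, the heavy atoms are in thermal equilibrium but have no
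kinetic energy. The Hamiltonian is
\bea
H&=&H_b+U\sum_x m_x^2+V\sum_{\av{xy}}m_xm_y,\label{H}\\
H_b&=&-t\sum_{\av{xy}}(b^\dagger_xb_y+{\rm h.c.})
+W\sum_x m_x(n_x-\tfrac12).\nonumber
\eea
Traces run over all particle numbers. Particle-hole symmetry fixes the
mean densities at $3/2$ and $1/2$ for every $T$. I set $W=5t>0$
throughout.

With $s_x=(-1)^xm_x$ and $\delta=U-3V$,
\be
H=H_b+\frac V2\sum_{\av{xy}}(s_x-s_y)^2+\delta\sum_xs_x^2 .
\ee
Large $V$ favors constant $s$, which leaves two checkerboard crystals.
In the perfect crystal, $|s|=3/2$, the sublattices hold $3$ and $0$
heavy atoms. In the defect-rich crystal, $|s|=1/2$, they hold $2$ and
$1$, so that every site carries a vacancy or an interstitial. The
light bosons see a staggered potential of amplitude $7.5t$ in the
first and $2.5t$ in the second. The second also has a flavor entropy
$\ln3$ per site, so heating favors it, as in the Pomeranchuk effect.

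Let $f_L(\lambda,T)$ be the free energy per site of the light bosons
in the potential $\lambda\sum_x(-1)^x(n_x-\frac12)$. Boundary terms
have norm $O(tL^2)$, so $f_L$ converges to its limit $f$ uniformly in
$T$. The excess free energy per site of the defect-rich crystal is
\be
g(T)=f(\tfrac W2,T)-f(\tfrac{3W}2,T)-2\delta-T\ln3 .
\ee
Define $E=g(0)\equiv2(\delta_c-\delta)$, and take $E>0$. The entropy
per site of the light bosons lies in $[0,\ln2]$, so $g$ decreases with
slope between $-\ln6$ and $-\ln\frac32$. It therefore has a single
zero $T_*$, with
\be
E/\ln6\le T_*\le E/\ln\tfrac32 .\label{Tstar}
\ee

Call a site {\em defective} if $|s_x|=1/2$, and let $n_d$ be the
fraction of such sites. Let $\sigma_x=(-1)^x(n_x-\frac12)$, and let a
bar denote a spatial average. Then $\av{\bar s^2}$ and
$\av{\bar\sigma^2}$ are the Bragg intensities of the two species. The
condensate density and the stiffness \cite{FBJ} are
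\be
\rho_0=\frac1{N^2}\sum_{x,y}G_{xy},\quad
\Upsilon=-\frac TL\,\partial_\phi^2\ln Z(\phi)\big|_{\phi=0},
\ee
where $G_{xy}=\av{b_x^\dagger b_y}\ge0$ and $Z(\phi)$ is the partition
function with a boundary phase twist $\phi$ in one direction.
Distances $|x-y|$ are counted in lattice steps.

\stmt{Theorem} {\em Let $0<E\le t/200$ and $0<\eta<T_*/2$. There is a
$V_0$ such that the following hold for $V\ge V_0$ and all large $L$.

(a) For $T\le V/2$, $\av{\bar s^2}\ge0.12$. For $T\le t/50$, also
$\av{\bar\sigma^2}\ge10^{-6}$.

(b) For $0\le T\le T_*-\eta$, $\av{n_d}\le0.001$ and
$G_{xy}\le20\,e^{-\eta|x-y|/1000t}$. The ground state is the perfect
crystal, in which adding or removing a light boson costs at least
$1.5t$.

(c) For $T_*+\eta\le T\le t/50$, $\av{n_d}\ge0.999$,
$\rho_0\ge1/200$, and $\liminf_{L\to\infty}\Upsilon>0$.

(d) For $T>6t$, $G_{xy}$ decays exponentially. For $T>CV$, with $C$ a
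numerical constant, both Bragg intensities vanish as $L\to\infty$.

(e) The infinite system has a first-order transition at a temperature
within $\eta$ of $T_*$.}
\smallskip

The window in (c) is nonempty by \rf{Tstar}. Taking $V_0>12t$, the
phases in order of increasing temperature are
\bea
0\le T\le T_*-\eta,&&\text{Mott solid},\nonumber\\
T_*+\eta\le T\le t/50,&&\text{supersolid},\nonumber\\
6t<T\le V/2,&&\text{normal solid},\nonumber\\
CV<T,&&\text{liquid}.
\eea
ODLRO thus appears at $T_{c1}\sim E$ and is lost at $T_{c2}\sim t$,
and the crystal melts at $T_m\sim V$. Both $T_{c2}/T_{c1}$ and
$T_m/T_{c2}$ can be made arbitrarily large. The next four sections
give the proof.

\head{Crystalline order}
Use spin-$\frac12$ operators $b^\dagger_x=S^1_x+iS^2_x$ and
$n_x-\frac12=S^3_x$, and let
$\Phi_x=(\sqrt{2t}S_x^1,\sqrt{2t}S_x^2,\sqrt Vs_x)$. Orient the bonds
along the positive axes. For $h_{xy}\in\mathbb R^3$ define
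\bea
H(\phi,h)&=&\frac12\sum_{\av{xy}}|\Phi_x-R_{xy}\Phi_y-h_{xy}|^2
\nonumber\\
&&+\sum_x(Ws_x\sigma_x+\delta s_x^2).\label{Hh}
\eea
On the seam of bonds from $x_1=L-1$ to $x_1=0$, $R_{xy}$ rotates the
first two components by $\phi$. Elsewhere it is the identity. Up to a
constant, which I drop, $H(0,0)=H$ and $H(\phi,0)$ is the twisted
Hamiltonian. Write $Z(\phi,h)=\Tr e^{-\beta H(\phi,h)}$ and
$Z=Z(0,0)$. Let $Z_b(s)$ be the trace of $e^{-\beta H_b}$ over the
light bosons, and $\PP$ the equilibrium distribution of $s$. Call a
bond {\em broken} if $s_x\ne s_y$.

\stmt{Lemma 1} {\em (i) $\PP$ is reflection positive for all planes
between lattice layers. (ii) $Z(\phi,h)\le Z$. (iii) Among patterns
with a given constant value of $|s_x|$, $Z_b(s)$ is largest when $s$
is constant.}

{\em Proof.} I follow Refs.~\cite{DLS,FILS}. Choose a basis in which
$S^1,S^2$ are real and $S^3$ is imaginary, and cut the torus into two
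halves. If $\phi\ne0$, let the cut contain the seam. Reflection
reverses $(-1)^x$ and complex conjugation reverses $S^3$, so together
they map $\sigma_x$ and $\Phi_x$ to the same operators at the mirror
site. Apply the Trotter formula, and write each factor $e^{-X^2}$ from
a cut bond as a Gaussian average of $e^{i\xi X}$. The trace becomes a
limit of Gaussian averages of
$\mathcal A(\xi)\mathcal A'(\xi)^*e^{-i\xi\cdot h}$. Here $\mathcal A$
is a trace over one half, $\mathcal A'$ is a trace over the mirror
image of the other, and the phase involves $h$ on the cut only.

For $\phi=h=0$, insert a real function of $s$ in one half and its
mirror image in the other. Then $\mathcal A'=\mathcal A$, which gives
(i). In general the Schwarz inequality gives
$Z(\phi,h)^2\le Z(0,h')Z(0,h'')$. The fields $h',h''$ are the
mirror-symmetric extensions of the two halves of $h$, and vanish on
the cut. The twist drops out because $R$ is orthogonal. Now $Z(0,h)$
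vanishes as $h\to\infty$, so it has a maximizer. Choose one with the
fewest nonzero $h_{xy}$. If any is nonzero, a cut through that bond
yields two maximizers, one of which has fewer. Hence $h=0$ is a
maximizer, which gives (ii). At fixed $s$ the same steps give
$Z_b(s)^2\le Z_b(s')Z_b(s'')$, and a maximizer with the fewest broken
bonds gives (iii). $\square$

Let $\gamma_k=\frac13\sum_j\cos k_j$. I need two known Brillouin-zone
averages, $I\simeq1.516$ and $K\simeq1.157$ \cite{integrals,DLS}:
\be
I=\int_k\frac1{1-\gamma_k}<1.52,\quad
K=\int_k\frac1{\sqrt{1-\gamma_k^2}}<1.16 .
\ee
Expanding (ii) to second order in the third component of $h$ gives the
infrared bound $\av{|s_k|^2}\le T/[6V(1-\gamma_k)]$ for the normalized
Fourier modes with $k\ne0$. For large $L$ and all $T$, therefore,
\be
\big\langle\overline{(s-\bar s)^2}\big\rangle\le0.26\,T/V.\label{var}
\ee
Since $s_x^2\ge1/4$, the first part of (a) follows.

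For the light bosons I use the energy bound of Ref.~\cite{ALSSY}.
Write $H_b=\sum_xQ_x$, with
\[
Q_x=-\tfrac t2(b_x^\dagger D_x+{\rm h.c.})+Wm_xS^3_x,
\]
where $D_x$ is the sum of $b_y$ over the six neighbors of $x$. The two
terms anticommute, and $\|D_x\|^2=12$ because the total spin of the
neighbors is at most $3$. Hence $Q_x^2\le3t^2+W^2m_x^2/4$, so
\be
\|Q_x\|\le\begin{cases}2.137\,t,&|s_x|=1/2,\\
4.131\,t,&|s_x|=3/2.\end{cases}\label{star}
\ee
This also holds with a twist, whose phases can be absorbed into the
neighbors. Setting $W=0$ shows that the hopping energy per site is at
least $-\sqrt3\,t$.

For an upper bound, take the product state with
$\av{S^1_x}=\frac12\sin\alpha$,
$\av{S^3_x}=-\frac12{\rm sgn}(m_x)\cos\alpha$ and $\cos\alpha=5/12$.
For every $s$ its energy per site is at most
$-\frac32t\sin^2\alpha-\frac W4\cos\alpha<-1.760\,t$. In the perfect
crystal $\alpha=0$ gives $-3.75\,t$. Together with \rf{star} these
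bounds give $0.8t<\delta_c<1.2t$.

At fixed $s$ the thermal energy per site exceeds the ground-state
energy by at most $T\ln2$. For $T\le t/50$ it follows that
$-W\av{\overline{s\sigma}}\ge(1.760-1.733-0.014)t$. By \rf{var} and
the Schwarz inequality,
\[
0.0026\le|\av{\overline{s\sigma}}|\le
\tfrac32\av{\bar\sigma^2}^{1/2}+\tfrac12(0.26\,T/V)^{1/2}.
\]
For large $V$ this completes (a).

\head{Density of defects}
Let $T\le t/50$ and $|T-T_*|\ge\eta$. The {\em minority} sites are the
defective sites if $T<T_*$, and the other sites if $T>T_*$. A
{\em cluster} is a connected component of minority sites. For a set of
sites $A$, let $\partial A$ be the set of bonds leaving it, and put
\be
q(A)=e^{-3a|A|-\beta V|\partial A|/48},\qquad a=\beta\eta/20 .
\ee

\stmt{Lemma 2} {\em For large $V$ and $L$, the probability that given
distinct sets $A_1,\dots,A_j$ are all clusters is at most
$\prod_iq(A_i)$. The sum over connected sets
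$\zeta=\sum_{A\ni0}e^{a|A|}q(A)$ tends to zero as $V,L\to\infty$. Both
statements are uniform in $T$.}

{\em Proof.} Lemma 1(i) allows the chessboard estimate \cite{FILS},
which states the following. Tile the torus by $M$ congruent boxes, an
even number in each direction. The probability that a
reflection-symmetric event occurs in $n$ given boxes is at most the
$n/M$ power of the probability that it occurs in all of them.

First take single sites as boxes. For large $L$ the finite-volume
version of $|g(T)|$ is at least $0.4\eta$. If all sites are minority
sites, Lemma 1(iii) bounds $Z_b(s)$ by its value at constant $s$.
Keeping only the bonds of a spanning tree bounds the sum over the
signs of $s$ by $2(1+e^{-\beta V/2})^N$. Bounding $Z$ below by the two
constant majority patterns gives, for large $V$,
\[
\PP(\text{all minority})^{1/N}\le
e^{-0.4\beta\eta}(1+e^{-\beta V/2})\le e^{-6a}.
\]
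Thus $n$ given sites are all minority sites with probability at most
$e^{-6an}$.

Next take $2\times1\times1$ boxes. The part of $H$ other than the
$(s_x-s_y)^2$ term has norm below $7tN$. The probability that all
$N/2$ boxes contain a broken bond is therefore at most
$8^Ne^{14\beta tN-\beta VN/4}$, which is below $e^{-\beta VN/8}$ for
$V\ge120t$. Six such tilings cover all bonds. Thus $n$ given bonds are
all broken with probability at most $e^{-\beta Vn/24}$.

Distinct clusters are disjoint, and their boundaries are disjoint sets
of broken bonds. The geometric mean of the two bounds gives the first
claim.

In independent site percolation with density $p$, the probabilities of
the possible clusters of the origin sum to at most one. Hence
$\sum_{A\ni0}p^{|A|}(1-p)^{|\partial A|}\le1$. Take $p=e^{-2a}$ and
use $\beta\ge50/t$. Only the whole torus has an empty boundary, so
\[
\zeta\le\frac{e^{-V/t}}{1-e^{-5\eta/t}}+e^{-5\eta N/t}
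\]
once the first term is below one. $\square$

Set $\theta=\eta/100t$, and take $V$ and $L$ so large that
\be
\zeta\le\min\{10^{-3},\ \tfrac12\tanh^3(\theta/20)\}.\label{zeta}
\ee
A site is a minority site with probability at most $\zeta$, which
gives the bounds on $\av{n_d}$ in (b) and (c). As $T\to0$ the two
chessboard bounds vanish, so the ground states have $s\equiv\pm3/2$.
By Theorem 2 of Ref.~\cite{ALSSY}, adding or removing a boson in a
staggered potential $\lambda$ costs at least $\lambda-6t$, which here
is $1.5t$.

For (e) I argue as in Ref.~\cite{KS}. By continuity $\av{n_d}=1/2$ at
some $T_L$ within $\eta$ of $T_*$. The spatial variance of $|s_x|$
equals $n_d(1-n_d)$ and cannot exceed that of $s_x$. By \rf{var}, the
thermal variance of $n_d$ at $T_L$ is then at least
$\frac14-0.26\,T_L/V>0.24$. Let $T_1$ be a limit point of the $T_L$.
The parameter $\delta$ enters $H$ as $\delta N(\frac94-2n_d)$. If the
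limiting free energy at $T_1$ were differentiable in $\delta$, the
exponential Chebyshev inequality would force this variance to zero.
The free energy therefore has a kink, which proves (e).

\head{Absence of a condensate at low and high temperature}
Below $T_*$ the crystal contains rare but arbitrarily large
defect-rich regions, so no uniform Mott bound applies. I first extend
the world-line bound of Ref.~\cite{ALSSY} to arbitrary potentials.

\stmt{Lemma 3} {\em For hard-core bosons with hopping $t$ and site
energies $\epsilon_z\ne0$, any $\lambda>0$, and $x\neq y$,
\be
0\le\av{b^\dagger_xb_y}\le\sum_{\omega:x\to y}
\Big(\frac t\lambda\Big)^{|\omega|}
e^{\beta\sum_{z\in\omega}(\lambda-|\epsilon_z|)_+}.\label{walk}
\ee
Here $\omega$ is a nearest-neighbor walk of $|\omega|$ steps, and each
visited site is counted once in the exponent. Also
$\av{b^\dagger_xb_y}\le\sum_{\omega:x\to y}(\beta t)^{|\omega|}$.}

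{\em Proof.} Call $z$ excited if it is occupied and $\epsilon_z>0$, or
empty and $\epsilon_z<0$. Expand the traces in $t$ as integrals over
histories on a time circle of length $\beta$. Up to a common constant,
a history has weight $t$ for each hop and $e^{-|\epsilon_z|\tau}$ for
each interval of duration $\tau$ in which $z$ is excited.

A hop switches the excitation status of both of its sites, and
$b_x^\dagger b_y$ switches that of $x$ and $y$ at time zero. The
excited intervals, joined by hops, thus form closed loops and one open
line from $x$ to $y$. Erasing this line leaves a valid history of the
partition function, since the occupations on either side of every
other hop are unchanged. The weights factorize, so
$\av{b_x^\dagger b_y}$ is at most the total weight of open lines.

Followed from $x$, the line enters each interval at the arrival of a
particle and leaves it at a departure. It therefore runs forward in
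time where $\epsilon_z>0$ and backward where $\epsilon_z<0$. It is
determined by its walk $z_0,\dots,z_\ell$ and the durations
$\tau_0,\dots,\tau_{\ell-1}\in(0,\beta)$, since the endpoint fixes
$\tau_\ell$. Its weight is at most $t^\ell$, which gives the second
bound. The line spends a total time of at most $\beta$ on any site, so
\[
\sum_i|\epsilon_{z_i}|\tau_i\ge\lambda\sum_{i<\ell}\tau_i
-\beta\sum_{z\in\omega}(\lambda-|\epsilon_z|)_+ .
\]
Integrating over the durations gives \rf{walk}. $\square$

Now $G_{xy}$ is the $\PP$-average of the correlator $G_{xy}(s)$ at
fixed $s$, and there are $6^\ell$ walks of length $\ell$. The second
bound gives $G_{xy}\le(6\beta t)^{|x-y|}/(1-6\beta t)$ for $T>6t$. A
bounded finite-range interaction has a unique equilibrium state once
$T$ exceeds a constant times its strength \cite{BR}. That state is
translation invariant and clustering, so it has no Bragg peak at
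$(\pi,\pi,\pi)$. All couplings here are $O(V)$, and (d) follows.

For $T\le T_*-\eta$, use \rf{walk} with $\lambda=7.5t$, so that
$6t/\lambda=0.8$. Let $\nu(\omega)$ be the number of defective sites
that $\omega$ visits. Since $0.8\,e^{0.1}<0.9$,
\[
G_{xy}(s)\le10\,(0.9)^{|x-y|}\,Y,\quad
Y=\sup_\omega e^{\beta W\nu(\omega)-|\omega|/10},
\]
where the supremum is over all walks starting at $x$.

A defective site contributes $e^{\beta W}$, which can outweigh its
small probability. I therefore use a fractional moment, a device
borrowed from localization theory \cite{AM}. Let $\omega$ meet the
distinct clusters $A_1,\dots,A_j$ in that order, first entering $A_i$
at $z_i$, and put $z_0=x$. Then $\nu(\omega)\le\sum_i|A_i|$ and
$|\omega|\ge\sum_i|z_i-z_{i-1}|$. Bound the supremum in $Y^\theta$ by
the sum over all $j$, $z_i$ and $A_i$. Since $\theta\beta W=a$,
Lemma 2 and \rf{zeta} give
\be
\av{Y^\theta}\le\sum_{j\ge0}
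\Big(\zeta\sum_{z\in\mathbb Z^3}e^{-\theta|z|/10}\Big)^j\le2 .
\ee
Because $0\le G_{xy}(s)\le1$ and $\theta<1$,
\[
G_{xy}\le\av{G_{xy}(s)^\theta}\le20\,e^{-\theta|x-y|/10}.
\]
This bound is uniform as $T\to0$, and completes (b).

\head{Condensate and superflow}
Let $T_*+\eta\le T\le t/50$. The condensation bound of
Ref.~\cite{ALSSY} reaches only $\lambda\simeq1.92t$, short of the
$2.5t$ needed here. I sharpen it by pairing modes, and keep a twist
$|\phi|\le\pi$ for later use.

Let $k\in k_0+(2\pi/L)\mathbb Z^3$ modulo $2\pi$, with
$k_0=(\phi/L,0,0)$. Define
\[
X_k=N^{-1/2}\sum_x\big[S^1_x\cos(k\cdot x)+S^2_x\sin(k\cdot x)\big].
\]
Number conservation gives the sum rule $\sum_k\av{X_k^2}=N/4$. The
field $v_x=N^{-1/2}(\cos k\cdot x,\sin k\cdot x,0)$ is a normalized
eigenvector of the twisted lattice Laplacian, with eigenvalue
$6(1-\gamma_k)$. Taking $h_{xy}\propto v_x-R_{xy}v_y$ in Lemma 1(ii)
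gives, for real $u$,
\be
\Tr e^{-\beta H(\phi,0)+uX_k}\le Ze^{u^2B_k/2},\label{GD}
\ee
where $B_k=T/[12t(1-\gamma_k)]$. Let $\chi_k$ be the second
$u$-derivative of the left side at $u=0$, divided by $Z(\phi)$. For
$\phi=0$, \rf{GD} gives $\chi_k\le B_k$. In any Gibbs state the
Falk-Bruch inequality \cite{FB,DLS} implies
\be
\av{X_k^2}\le\chi_k+\tfrac12\sqrt{\beta\chi_kc_k},\label{FB}
\ee
where $c_k=\av{[X_k,[H,X_k]]}\ge0$.

Expanded in sites, $c_k$ has on-site and nearest-neighbor terms. The
latter change sign under $k\to k'=k+(\pi,\pi,\pi)$. By $U(1)$
invariance the former add up to
\[
\frac1{2N}\sum_x\sum_{j=1,2}\av{[S_x^j,[H,S_x^j]]}
=-\frac{\av{H_b}}N\equiv e_b .
\]
Hence $c_k+c_{k'}=2e_b$, with or without a twist. Since
$\gamma_{k'}=-\gamma_k$, the Schwarz inequality gives
\[
\sqrt{\beta B_kc_k}+\sqrt{\beta B_{k'}c_{k'}}\le
2\sqrt{\frac{e_b}{12t(1-\gamma_k^2)}} .
\]
By \rf{star} and $\av{n_d}\ge0.999$, we have $e_b<2.14t$. Sum \rf{FB}
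in pairs over $k\ne k_0$. The unpaired mode $k_0'$ contributes only
$O(1)$. For large $L$ the sum rule then gives
\bea
\frac{\av{X_{k_0}^2}}N&\ge&\frac14-\frac{IT}{12t}
-\frac K2\sqrt{\frac{2.14}{12}}-o(1)\nonumber\\
&\ge&0.25-0.00254-0.24494-o(1)\nonumber\\
&\ge&0.0025 .\label{BEC}
\eea
At $\phi=0$ the left side is $\rho_0/2$, so $\rho_0\ge1/200$.

The two orders occur together, and not in separate phases. By
\rf{var}, the patterns with $\bar s^2<1/8$ have probability at most
$2.1\,T/V$, and they contribute no more than that to $\rho_0$.

It remains to treat the stiffness. The expansion in histories gives
$Z(\phi)/Z=\av{\cos w\phi}$, where $w$ is the winding number, and so
$\Upsilon=T\av{w^2}/L$ \cite{PC}. Suppose that $\Upsilon\to0$ along
some sequence of $L$, and choose $\phi=3/\sqrt L$. Then
\[
1\ge Z(\phi)/Z\ge1-9\Upsilon/2T ,
\]
so $r\equiv Z/Z(\phi)\to1$. I now show that \rf{BEC} then holds in the
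twisted system too.

First, the same expansion at fixed $s$ shows that a twist cannot
increase $Z_b(s)$. The twisted average of $1-n_d$ is thus at most
$0.001\,r$, and $e_b<2.14t$ still holds.

Second, Stahl's theorem \cite{Stahl} states that $\Tr e^{M+uX}$, for
Hermitian matrices $M$ and $X$, is the Laplace transform in $u$ of a
positive measure. The left side of \rf{GD} is even in $u$ by $U(1)$
symmetry, so here the measure is symmetric. Then
$\cosh y\ge1+y^2/2$ gives
\[
1+\tfrac12u^2\chi_k\le r\,e^{u^2B_k/2}.
\]
Setting $u^2B_k/2=\varepsilon$ gives
$\chi_k\le B_k(re^\varepsilon-1)/\varepsilon$ for every
$\varepsilon>0$. Hence $\chi_k\le(1+o(1))B_k$ uniformly in $k$, and
\rf{BEC} follows as before.

With the twist, however, this bound also applies to $k_0$, for which
$B_{k_0}=(1+o(1))NT/18t$. By \rf{FB},
\[
\av{X_{k_0}^2}/N\le T/18t+o(1)<0.0012 ,
\]
which contradicts \rf{BEC}. Thus $\liminf\Upsilon>0$. This completes
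(c) and the proof of the theorem.

\head{Limitations and realization}
The broken translation symmetry is discrete, so the continuum question
raised in Ref.~\cite{Radz} remains open. The heavy atoms do not hop,
and only the light component condenses. The proof needs particle-hole
symmetry. It brackets $T_{c2}$ and $T_m$ only up to constant factors,
and does not exclude further transitions inside the brackets.

The conditions on the couplings are sufficient, and I have not
optimized them. They require large $V$, and $U-3V$ within $t/400$
below $\delta_c$. The nuclear-spin entropy of ytterbium atoms already
produces a Pomeranchuk effect in optical lattices \cite{Taie}. I
expect the harder experimental ingredient to be a nearest-neighbor
repulsion close to $U/3$. Any flavor exchange would also have to be
weak compared with $T_{c1}$.

\head{Reentrant superfluid}
The bounds on $G_{xy}$ and $\rho_0$ are uniform in $V\ge V_0$. In the
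limit $T_m\to\infty$ they therefore give the sequence Mott insulator,
superfluid, normal fluid for the light bosons, which is the second
scenario of Ref.~\cite{Radz}. Here the periodic potential must be able
to respond to temperature. With the heavy atoms clamped in the perfect
crystal, \rf{walk} excludes ODLRO at every $T$.

Nor does a small gap suffice. Consider hard-core bosons alone, with a
fixed uniform site energy $\epsilon_z=-(6t+E_c)$ and $E_c>0$. The
ground state has one boson per site, and the cheapest vacancy costs
exactly $E_c$. For $E_c\ll t$, the criterion $n_0e^{-E_c/T}>n_c(T)$
holds throughout $E_c\ll T\ll t$. Yet \rf{walk} with $\lambda=6t+E_c$
gives
\be
G_{xy}\le\Big(1+\frac{6t}{E_c}\Big)
\Big(1+\frac{E_c}{6t}\Big)^{-|x-y|}
\ee
at all temperatures. The reason is visible in an ideal gas of defects.
At temperatures below the bandwidth, the prefactor of the activated
density is of order $n_c(T)$ and not $n_0$, and the density stays
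below $n_c(T)$ as long as the gap is open. In the model \rf{H}, the
thermally created heavy defects remove the gap by weakening the
potential.

\head{Summary}
I proved that a lattice mixture with short-range pair repulsions is,
with increasing temperature, a Mott solid, a supersolid, a normal
solid and a liquid. The supersolid has Bragg peaks in both species, a
condensate and a nonzero stiffness. This realizes the phase sequence
of Ref.~\cite{Radz} by a modified mechanism. The lower transition
scale is the energy per site of a defect-rich crystal, which can be
arbitrarily small while the Mott gap stays of order $t$.

\begin{thebibliography}{99}
\bibitem{AL} A. F. Andreev and I. M. Lifshitz, Sov. Phys. JETP
{\bf 29}, 1107 (1969); G. V. Chester, Phys. Rev. A {\bf 2}, 256
(1970).
\bibitem{Radz} L. Radzihovsky, {\em Reentrant supersolidity},
arXiv:2311.04266.
\bibitem{ZMDZ} H.-B. Zhuang, M. Ma, X. Dai, and F.-C. Zhang,
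arXiv:0704.3774.
\bibitem{dipolar} J. S\'anchez-Baena {\em et al.}, {\em Heating a
dipolar quantum fluid into a solid}, arXiv:2209.00335; see also
{\em Creating and melting a supersolid by heating a quantum dipolar
system}, arXiv:2506.03071.
\bibitem{Han} Y. Han, X. Huang, Z. Komargodski, A. Lucas, and F. K.
Popov, {\em Entropic order}, Nat. Commun. {\bf 17}, 87 (2026).
\bibitem{entropic} I. Zane and A. Lucas, arXiv:2610.12635; S. Harder
and A. Sharon, arXiv:2610.10169; see also P.-S. Hsin and R. Kobayashi,
arXiv:2604.18694; S. Dutta Chowdhury and J. Elias Miro,
arXiv:2610.30236.
\bibitem{ALSSY} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej,
and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004). Their units
correspond to $t=1/2$.
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys.
{\bf 18}, 335 (1978).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon,
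Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{KS} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys.
{\bf 83}, 493 (1982).
\bibitem{KL} T. Kennedy and E. H. Lieb, Physica A {\bf 138}, 320
(1986).
\bibitem{FBJ} M. E. Fisher, M. N. Barber, and D. Jasnow, Phys. Rev. A
{\bf 8}, 1111 (1973).
\bibitem{integrals} G. N. Watson, Q. J. Math. {\bf 10}, 266 (1939);
P. W. Anderson, Phys. Rev. {\bf 86}, 694 (1952).
\bibitem{BR} O. Bratteli and D. W. Robinson, {\em Operator Algebras
and Quantum Statistical Mechanics 2}, 2nd ed. (Springer, 1997),
Sec.~6.2.
\bibitem{AM} M. Aizenman and S. Molchanov, Commun. Math. Phys.
{\bf 157}, 245 (1993).
\bibitem{FB} H. Falk and L. W. Bruch, Phys. Rev. {\bf 180}, 442
(1969).
\bibitem{PC} E. L. Pollock and D. M. Ceperley, Phys. Rev. B {\bf 36},
8343 (1987).
\bibitem{Stahl} H. R. Stahl, {\em Proof of the BMV conjecture}, Acta
Math. {\bf 211}, 255 (2013).
\bibitem{Taie} S. Taie, R. Yamazaki, S. Sugawa, and Y. Takahashi, Nat.
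Phys. {\bf 8}, 825 (2012).
\end{thebibliography}

\end{document}
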